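\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[The ``have your cookie and eat it'' random walk]
{A short proof of the transience/recurrence criterion and the speed formula for the ``have your cookie and eat it'' random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A random walk on the integers jumps to the right from $x$ with probability $\omega(x)\in[\frac12,1)$ until its first leftward jump from $x$, and is unbiased at $x$ afterwards. We give a short proof of Pinsky's theorems on the transience/recurrence and the speed of this walk. The proof also yields the exact escape probability and the exact speed, which were conjectured by Pinsky and recently established by Carper. It consists of stopping one martingale at two different times, and uses neither branching processes nor generating functions.
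\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

Fix an environment $\omega=\{\omega(x)\}_{x\in\Z}$ with values in $[\frac12,1)$, and put one cookie on each site of $\Z$. The random walk in the ``have your cookie and eat it'' environment $\omega$ is the nearest neighbor process $\{X_k\}_{k=0}^\infty$ with
$$
P(X_{k+1}=X_k+1\,|\,X_0,\dots,X_k)=
\begin{cases}
\omega(X_k),&\text{if there is a cookie at } X_k;\\
\frac12,&\text{otherwise.}
\end{cases}
$$
The cookie at $x$ is eaten with the first jump from $x$ to $x-1$. The walk is called recurrent if, from every starting point, it almost surely visits every site infinitely often. It is called transient if, from every starting point, it almost surely visits every site finitely often.

In the usual cookie random walks, which go back to Benjamini and Wilson \cite{BW}, a cookie is eaten at every visit for as long as the supply lasts. For cookies with a rightward bias, Zerner \cite{Z} characterized recurrence by a martingale argument, and Basdevant and Singh \cite{BS} characterized positive speed by means of a branching process with migration. The present model is due to Pinsky \cite{P}, who found the recurrence criterion for periodic and for stationary, ergodic environments. For $\omega\equiv p$ he showed that the speed is zero if $p<\frac34$ and is at least $4p-3$ if $p>\frac34$, with equality for $p$ close to 1. He also computed the escape probability for $p\ge\frac34$, and conjectured that both formulas hold wherever they are nonnegative. His proofs use a monotone coupling, stochastic upper and lower bounds for the drift at a site, moment calculations for a branching-like Markov chain, and a separate slowdown estimate.

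For constant environments, the two thresholds can also be deduced from the theory of Markovian cookie stacks of Kosygina and Peterson \cite{KP}, which rests on diffusion approximations; see \cite{C}. Recently Carper \cite{C} proved both of Pinsky's conjectures. He did so through a study of branching processes with geometric emigration, based on asymptotic analysis of their generating functions.

In this paper we prove all three theorems of \cite{P}, in the sharp form given by \cite{C}. The statements are thus known, and the contribution is the proof. Beyond elementary facts about the simple, symmetric random walk, it requires only the optional stopping theorem, Kolmogorov's zero-one law and Birkhoff's ergodic theorem.

We write $P_x$ and $E_x$ for probabilities and expectations for the walk started at $x$ in a fixed environment. If the environment is random, its law and the corresponding expectation are written $\mathcal{P}^S$ and $\mathcal{E}^S$. Let
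\begin{equation}\label{delta}
T_x=\inf\{k\ge0:X_k=x\},\qquad
\delta(x)=\frac{2\omega(x)-1}{1-\omega(x)}=\frac{\omega(x)}{1-\omega(x)}-1.
\end{equation}
We begin with a dichotomy, which needs no assumption on the environment.

\begin{lemma}\label{dich}
For each environment $\omega$, one of the following holds.
\begin{enumerate}
\item[i.] The walk is recurrent, and $P_x(T_{x-1}=\infty)=0$ for all $x$.
\item[ii.] The walk is transient, $X_k\to\infty$ a.s.\ from every starting point, and $P_x(T_{x-1}=\infty)>0$ for all $x$.
\end{enumerate}
\end{lemma}

The first two theorems decide between these alternatives.

\begin{theorem}\label{det}
\begin{enumerate}
\item[i.] Let $\omega\equiv p\in[\frac12,1)$. The walk is recurrent if $p\le\frac23$. If $p>\frac23$, it is transient and
$$
P_1(T_0=\infty)=\frac{3p-2}{2p-1}.
$$
\item[ii.] Let $\omega$ have period $N$. The walk is recurrent if $\frac1N\sum_{x=1}^N\frac{\omega(x)}{1-\omega(x)}\le2$, and is transient otherwise.
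\end{enumerate}
\end{theorem}

\noindent\textbf{Remark.} The formula in (i) implies the bounds $\frac{3p-2}p\le P_1(T_0=\infty)\le\frac1p\frac{3p-2}{2p-1}$ of \cite[Theorem 1]{P}.

\begin{theorem}\label{erg}
Let $\omega$ be stationary and ergodic. If $\mathcal{E}^S\frac{\omega(0)}{1-\omega(0)}\le2$, the walk is recurrent for $\mathcal{P}^S$-almost every $\omega$. If $\mathcal{E}^S\frac{\omega(0)}{1-\omega(0)}\in(2,\infty]$, it is transient for $\mathcal{P}^S$-almost every $\omega$.
\end{theorem}

The third theorem gives the speed.

\begin{theorem}\label{speed}
Let $\omega\equiv p\in[\frac12,1)$. Then
$$
\lim_{k\to\infty}\frac{X_k}k=\max(4p-3,\,0)\quad\text{a.s.}
$$
In particular, the walk is ballistic if and only if $p>\frac34$.
\end{theorem}

\noindent\textbf{Remark 1.} Two observations make the proof short. The first is that the walk becomes a martingale if we subtract the lump sum $\delta(x)$ at the moment the cookie at $x$ is eaten. So one needs to know only whether a cookie was eaten, and not how often it was used. This replaces the two-sided estimates of \cite{P} by exact identities. The second is that for $\omega\equiv p$ one of these identities is a closed quadratic recursion for the probabilities $P_1(T_n<T_0)$. Both the threshold $\frac34$ and the value of the speed can be read off from that recursion; see \eqref{quad}.

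\medskip
\noindent\textbf{Remark 2.} Several ingredients are borrowed. The use of a drift martingale is due to Zerner \cite{Z}, and \eqref{one} below is the analogue of his Theorem 12. Stopping it at $T_0\wedge T_n$ is the first step of Pinsky's proof. The truncation in Lemma \ref{avg} appears in both papers. The construction of the walk from lists of instructions is standard, and zero-one laws like Lemma \ref{dich} are proved for other cookie walks in \cite{Z} and \cite{ABO}. Expressing $T_n$ through leftward jumps goes back to \cite{KKS}.

\medskip
Section 2 contains the two martingale identities and the proof of Lemma \ref{dich}. Theorems \ref{det} and \ref{erg} are proved in section 3, and Theorem \ref{speed} in section 4.

\section{Two Identities and the Proof of Lemma \ref{dich}}

Throughout this section $\omega$ is an arbitrary fixed environment. Each jump is to the right with conditional probability at least $\frac12$, so the walk can be coupled to stay above a simple, symmetric random walk. Therefore
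\begin{equation}\label{srw}
\limsup_{k\to\infty}X_k=\infty\quad\text{and}\quad\liminf_{k\to\infty}\frac{X_k}k\ge0\quad\text{a.s.}
\end{equation}

Give each site $x$, independently of the other sites, an infinite list of instructions ``right'' or ``left.'' Up to and including the first ``left,'' the entries are tosses of a coin showing ``right'' with probability $\omega(x)$. The later entries are tosses of a fair coin. At each step, the walk obeys the first unread instruction at its current site. This constructs the walks from all starting points on one probability space, whose probability and expectation we denote by $P$ and $E$.

Start the walk at any $y\le x$. By \eqref{srw}, it reaches $x$, and it comes back to $x$ after every jump from $x$ to $x-1$. While it is to the left of $x$, it reads no list at a site $\ge x$. Hence the successive jumps made from sites $\ge x$ are determined by the lists at these sites, and do not depend on $y$. In particular, this is true of
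$$
L_x^n=\#\{k<T_n:X_k=x,\ X_{k+1}=x-1\},\quad n>x,
$$
and of the increasing limit $L_x=\lim_{n\to\infty}L_x^n\le\infty$. Put
$$
q_x^n=P(L_x^n\ge1)=P_x(T_{x-1}<T_n),\qquad q_x=P(L_x\ge1)=P_x(T_{x-1}<\infty),
$$
and $a_n=P_1(T_n<T_0)$ for $n\ge1$. As $n\to\infty$, we have $q_x^n\uparrow q_x$ and $a_n\downarrow\gamma$, where $\gamma=P_1(T_0=\infty)=1-q_1$.

\begin{proposition}\label{ident}
For every environment and every $n\ge2$,
\begin{align}
n-EL_1^n&=1+\sum_{x=1}^{n-1}\delta(x)\,q_x^n,\label{A}\\
n\,a_n&=1+\sum_{x=1}^{n-1}\delta(x)\,a_x\,q_x^n.\label{B}
\end{align}
\end{proposition}

\begin{proof}
Start the walk at 1. Let $\ell_k$ be the number of jumps from 1 to 0 made by time $k$, and define
$$
M_k=\max(X_k,1)-\ell_k-\sum_{x\ge1}\delta(x)\,\mathbf{1}\{\text{the cookie at $x$ is eaten by time $k$}\}.
$$
A jump from a site $x\le0$ does not change $M$. A jump from a site $x\ge1$ with no cookie changes it by $\pm1$ with equal probabilities. A jump from a site $x\ge1$ with a cookie changes it on the average by
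$$
\omega(x)-(1-\omega(x))(1+\delta(x))=0.
$$
Thus $M$ is a martingale with $M_0=1$. For a stopping time $T\le T_n$, let $k\to\infty$ in $E_1M_{T\wedge k}=1$. The first term of $M_{T\wedge k}$ is bounded and the other two are monotone in $k$, so
\begin{equation}\label{stop}
E_1\big(\max(X_T,1)-\ell_T\big)=1+\sum_{x=1}^{n-1}\delta(x)\,P_1(\text{the cookie at $x$ is eaten by time $T$}).
\end{equation}
For $T=T_n$, this is \eqref{A}.

For $T=T_0\wedge T_n$, the variable $\max(X_T,1)-\ell_T$ equals $n$ if $T_n<T_0$ and 0 otherwise. The cookie at $x$ is eaten by time $T$ if and only if $T_x<T_0$ and $L_x^n\ge1$. The first of these events depends on the lists at sites $<x$, and the second on the lists at sites $\ge x$. They are therefore independent, and \eqref{stop} becomes \eqref{B}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{dich}]
Almost surely, every list contains both instructions infinitely often. So if a site is visited infinitely often, then so are both its neighbors. By \eqref{srw}, it follows that the walk from $y$ either visits every site infinitely often or tends to $\infty$. For any $x\ge y$, the first case occurs exactly when $L_x=\infty$. Since $y$ is arbitrary, the events $\{L_x=\infty\}$, $x\in\Z$, all agree almost surely. Hence they agree with $\{L_x=\infty\text{ for all large }x\}$. This is a tail event of the independent lists, so it has probability 0 or 1.

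If the probability is 1, then (i) holds. If it is 0, then $X_k\to\infty$ a.s.\ from every starting point, and it remains to show that $q_x<1$. Choose $j<\infty$ with $P(L_{x+1}=j)>0$. Independently of this event, the list at $x$ begins with $j+1$ ``rights'' with probability $\omega(x)^{j+1}>0$. When both events occur, the walk from $x$ returns to $x$ from the right only $j$ times, so it never reads a ``left'' at $x$.
\end{proof}

\section{Proofs of Theorems \ref{det} and \ref{erg}}

We use the ergodic theorem in the following form, both here and in section 4. Let $\theta$ denote the shift, $(\theta\eta)(x)=\eta(x+1)$.

\begin{lemma}\label{avg}
Let $\eta$ be a stationary, ergodic sequence, and let $0\le F_1\le F_2\le\cdots$ be measurable functions with limit $F\le\infty$. Then, almost surely,
$$
\lim_{n\to\infty}\frac1n\sum_{x=1}^{n-1}F_{n-x}(\theta^x\eta)=EF(\eta)\le\infty.
$$
\end{lemma}

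\begin{proof}
For each $m$, the sum lies between $\sum_{x=1}^{n-m}F_m(\theta^x\eta)$ and $\sum_{x=1}^{n-1}F(\theta^x\eta)$. Apply Birkhoff's theorem, which holds for all nonnegative functions, and then let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{erg}]
Let $\Delta=\mathcal{E}^S[\delta(0)q_0]$. By Lemma \ref{avg} with $\eta=\omega$ and $F_m=\delta(0)q_0^m$,
\begin{equation}\label{lim}
\frac1n\sum_{x=1}^{n-1}\delta(x)q_x^n\to\Delta\qquad\mathcal{P}^S\text{-a.s.}
\end{equation}
By \eqref{A}, the left side is at most 1, so $\Delta\le1$. The set of environments in which the walk is recurrent is shift invariant. By ergodicity and Lemma \ref{dich}, the walk is therefore either recurrent for almost every $\omega$ or transient for almost every $\omega$.

In the recurrent case $q_0=1$ a.s., so $\mathcal{E}^S\delta(0)=\Delta\le1$.

In the transient case $\gamma>0$ a.s. Write \eqref{B} as
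$$
a_n=\frac1n+\frac\gamma n\sum_{x=1}^{n-1}\delta(x)q_x^n+\frac1n\sum_{x=1}^{n-1}(a_x-\gamma)\delta(x)q_x^n.
$$
The last term tends to 0, since by \eqref{A} it lies between 0 and $\frac1n\sum_{x=1}^{m}\delta(x)+(a_m-\gamma)$ for every $m$. Letting $n\to\infty$ and using \eqref{lim} gives $\gamma=\gamma\Delta$. Thus
\begin{equation}\label{one}
\mathcal{E}^S[\delta(0)q_0]=1\quad\text{in the transient case.}
\end{equation}
Since $q_0<1$ a.s.\ by Lemma \ref{dich}, this forces $\mathcal{E}^S\delta(0)>1$.

So recurrence holds if and only if $\mathcal{E}^S\delta(0)\le1$. By \eqref{delta}, this is the stated criterion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{det}]
If $\omega$ has period $N$, then a uniformly chosen one of its shifts $\theta\omega,\dots,\theta^N\omega$ is a stationary, ergodic environment, and it equals $\omega$ with positive probability. Theorem \ref{erg} now gives (ii). The case $N=1$ gives the threshold $\frac23$ in (i). For $p>\frac23$, write $\delta=\frac{2p-1}{1-p}$. Then \eqref{one} reads $\delta(1-\gamma)=1$; that is,
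\begin{equation}\label{gamma}
\gamma=1-\frac1\delta=\frac{3p-2}{2p-1}.\qedhere
\end{equation}
\end{proof}

\section{Proof of Theorem \ref{speed}}

Let $\omega\equiv p$ and $\delta=\frac{2p-1}{1-p}$. By translation invariance we may start the walk at 1. We first show that
\begin{equation}\label{lln}
\lim_{k\to\infty}\frac{X_k}k=\frac1c\quad\text{a.s.},\qquad\text{where } c=1+2EL_1\le\infty.
\end{equation}
Before time $T_n$, the rightward jumps outnumber the leftward ones by $n-1$. Hence
$$
T_n=n-1+2\sum_{x=1}^{n-1}L_x^n+2K_n,
$$
where $K_n\ge0$ counts the leftward jumps from sites $\le0$ before $T_n$. The lists are now IID, so Lemma \ref{avg}, with $\eta$ the sequence of lists and $F_m=L_0^m$, gives $\frac1n\sum_{x=1}^{n-1}L_x^n\to EL_1$ a.s. In the transient case $K_n$ stays bounded, and in the recurrent case $EL_1=\infty$. Either way, $T_n/n\to c$ a.s.

Let $R_k=\max_{j\le k}X_j$. Since $T_{R_k}\le k<T_{R_k+1}$, we get $R_k/k\to1/c$. If $c=\infty$, then \eqref{lln} follows from $X_k\le R_k$ and \eqref{srw}. If $c<\infty$, it follows from $0\le R_k-X_k\le T_{R_k+1}-T_{R_k}=o(k)$.

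It remains to compute $c$. If $p\le\frac23$, the walk is recurrent and $c=\infty$. Assume then that $p>\frac23$, and put
$$
b_n=a_n-\gamma,\qquad S_n=\sum_{j=1}^nb_j,\qquad S=\sum_{j=1}^\infty b_j\le\infty.
$$
The $b_n$ are nonnegative and nonincreasing. By translation invariance $q_x^n=1-a_{n+1-x}$, so \eqref{gamma} gives
$$
\delta q_x^n=1-\delta b_{n+1-x},\qquad \delta b_1=1.
$$
We substitute this into the two identities of Proposition \ref{ident}. From \eqref{A} we get $EL_1^n=\delta S_n-1$, and hence
\begin{equation}\label{cS}
c=2\delta S-1.
\end{equation}
From \eqref{B} we get
$$
n(\gamma+b_n)=1+\sum_{x=1}^{n}(\gamma+b_x)(1-\delta b_{n+1-x}),
$$
where the added term $x=n$ is zero. Expanding and using $\delta\gamma=\delta-1$, we arrive at
\begin{equation}\label{quad}
(\delta-2)S_n+nb_n+\delta\sum_{x=1}^nb_xb_{n+1-x}=1.
\end{equation}

If $\delta>2$, then all three terms in \eqref{quad} are nonnegative, and so $S<\infty$. Conversely, suppose that $S<\infty$. Then $nb_n\to0$, because $\{b_n\}$ is monotone and summable. The convolution in \eqref{quad} also tends to 0, because its sum over $n$ is $S^2$. Letting $n\to\infty$ in \eqref{quad} yields $(\delta-2)S=1$, and in particular $\delta>2$.

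Thus $S=\infty$ if $\delta\le2$, and $S=\frac1{\delta-2}$ if $\delta>2$. The condition $\delta>2$ is the same as $p>\frac34$. By \eqref{lln} and \eqref{cS}, the speed is 0 if $p\le\frac34$, while for $p>\frac34$ it is
$$
\frac1c=\frac{\delta-2}{\delta+2}=4p-3.
$$
\hfill$\square$

\end{document}
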